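# Further extensions of the Erdős–Rado theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let κ be regular and uncountable. We prove in ZFC that $(2^{<\kappa})^+\to(\kappa+n)^2_\mu$ for all finite $n$ whenever $2^{2^\mu}<\kappa$. For infinite μ and successor κ, this was previously known only under large cardinal hypotheses. We also prove that $(2^{<\kappa})^+\to(\alpha,\kappa+2)^2$ for every $\alpha<\kappa^+$, which is optimal in α. Together with two further theorems, this answers three of the four problems in the introduction of the 1993 paper of Baumgartner, Hajnal and Todorčević.

## 1. Introduction

Throughout, κ is a regular uncountable cardinal and $\lambda=(2^{<\kappa})^+$.

### Previous results

The Erdős–Rado theorem [2] gives $\lambda\to(\kappa+1)^2_\mu$ for $\mu<\kappa$. We use its unbalanced form [1, Theorem 2.3]:
$$\lambda\to(\lambda,\kappa+1)^2.\tag{ER}$$

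Extending work of Hajnal and of Shelah [6], Baumgartner, Hajnal and Todorčević [1] proved the following for all finite $k,n$:
$$\lambda\to(\kappa+\xi)^2_k\quad\text{if }2^{|\xi|}<\kappa,\tag{1}$$
$$\lambda\to(\kappa^{\omega+2}+1,(\kappa+n)_k)^2,\tag{2}$$
$$\lambda\cdot\omega\to(\kappa\cdot n)^2_2.\tag{3}$$

To my knowledge, these have remained the best ZFC bounds for general κ; see [5] for a survey. Later improvements use strong hypotheses. Shelah [7] proved $\lambda\to(\kappa+\xi)^2_\mu$ when there is a strongly compact cardinal below κ and above ξ and μ. Foreman and Hajnal [3] obtained longer homogeneous sets when κ is measurable or carries a suitable dense ideal.

The introduction of [1] asks whether GCH implies

- **(P1)** $\omega_3\to(\omega_2+2)^2_\omega$,
- **(P2)** $\omega_3\to(\omega_2+\omega_1,\omega_2+\omega)^2$,
- **(P3)** $\omega_2\to(\omega_1^{\omega+2}+2,\omega_1+2)^2$,

and whether CH implies

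- **(P4)** $\omega_3\to(\omega_1+\omega)^2_3$.

### New results

All four theorems are proved in ZFC.

**Theorem A.** *Let μ be an infinite cardinal with $2^{\mu^+}<\kappa$ and $(2^\mu)^+<\kappa$. (Both hold if $2^{2^\mu}<\kappa$.) Then*
$$\lambda\to(\kappa+n)^2_\mu\qquad\text{for all }n<\omega.$$

For finite ξ, this extends (1) to infinitely many colours and removes the strongly compact cardinal from Shelah's theorem. Under GCH it gives $\kappa^+\to(\kappa+n)^2_\omega$ for every regular $\kappa\ge\omega_3$.

**Theorem B.** *For every $\alpha<\kappa^+$, we have $\lambda\to(\alpha,\kappa+2)^2$.*

Thus CH implies $\omega_2\to(\alpha,\omega_1+2)^2$ for all $\alpha<\omega_2$. This answers (P3), and it is the relation described in [1, §4] as "the best we could hope to prove under CH". The range of α is optimal, since Hajnal [4] showed that GCH implies $\kappa^+\not\to(\kappa^+,\kappa+2)^2$.

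**Theorem C.** *Let $\xi\le\zeta<\kappa$, with ζ infinite and $|\zeta|^{|\xi|}<\kappa$. Then $\lambda\to(\kappa+\zeta,(\kappa+\xi)_k)^2$ for all $k<\omega$.*

The case $\zeta=\max(\xi,\omega)$ is (1). The case $\kappa=\omega_2$, $\zeta=\omega_1$, $\xi=\omega$ answers (P2).

**Theorem D.** *For every $\zeta<\kappa$, we have $\lambda^+\to(\kappa+\zeta)^2_3$.*

The case $\kappa=\omega_1$, $\zeta=\omega$ answers (P4).

I do not settle (P1): Theorem A misses it by one cardinal. Theorem A also does not give the infinite ξ of Shelah's theorem. Theorem B improves (2) only for $k=1$, $n=2$.

The framework of elementary submodels, the forcing reduction in §4, and the iterated ideals and products in §5 come from [1]. The use in §3 of an auxiliary point above the intended homogeneous set has a precedent in [7].

## 2. Conventions

For sets of ordinals, $X<Y$ means that every element of $X$ is below every element of $Y$. Given a colouring $c$ of pairs, disjoint sets $X,Y$ are *$i$-joined* if $c(x,y)=i$ for all $x\in X$ and $y\in Y$. We use the same language for single points.

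Fix a sufficiently large regular χ. Suppose that ρ is regular and $\pi^{<\rho}=\pi$. A *$(\pi,\rho)$-model* is an $N\prec H(\chi)$ with
$$|N|=\pi,\qquad \pi+1\subseteq N,\qquad [N]^{<\rho}\subseteq N.$$
Any π elements of $H(\chi)$ lie in such a model, and $\delta_N=N\cap\pi^+$ is an ordinal below $\pi^+$. Since κ is regular, both $(2^{<\kappa},\kappa)$-models and $(\lambda,\kappa)$-models exist.

A *neighbourhood* for $N$ is a set $A\in N$ with $\delta_N\in A\subseteq\pi^+$. We use the following standard facts.

- A bounded subset of $\pi^+$ that belongs to $N$ is contained in $\delta_N$.
- Every neighbourhood is unbounded in $\pi^+$ and meets $\delta_N$.
- An intersection of fewer than ρ neighbourhoods is a neighbourhood.

## 3. Infinitely many colours: proof of Theorem A

Put $\nu=(2^\mu)^+$ and $\theta=\max(\nu,2^{\mu^+})$. Then $\theta<\kappa$, and $\theta^{\mu^+}=\theta$ by Hausdorff's formula.

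We first find a finite configuration in every μ-colouring of the pairs from $\nu\times\theta^+$. We then map $\nu\times\theta^+$ into λ so that this configuration cannot occur in a counterexample to Theorem A.

**Lemma 1.** *Let $1\le n<\omega$ and $d:[\nu\times\theta^+]^2\to\mu$. There are a colour $i$ and points $q_a=(j_a,t_a)$, for $a\le n+1$, such that*
$$j_0<j_1<\dots<j_{n+1},\qquad t_n<t_{n-1}<\dots<t_1<t_{n+1}<t_0,$$
*the set $\{q_0,\dots,q_n\}$ is $i$-homogeneous, and $d(q_0,q_{n+1})=i$.*

**Proof.** Take a $(\theta,\mu^{++})$-model $M$ containing $d$, and let $\tau=\delta_M$. Call $Y\subseteq\tau$ *null* if it is disjoint from some neighbourhood for $M$. A union of $\mu^+$ null sets is null, and τ is not null.

For $j<\nu$, finite $F\subseteq j$ and $g:F\to\mu$, put
$$Y(g,j)=\{t<\tau: d((l,\tau),(j,t))=g(l)\text{ for all }l\in F\},$$
$$R(F,j)=\{g\in{}^F\mu: Y(g,j)\text{ is not null}\}.$$

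*Step 1. There are $j^*<\nu$ and $H\subseteq j^*$ of order type $\mu^+$ such that*
$$R(F,j)=R(F,j^*)\quad\text{for all }j\in H\text{ and finite }F\subseteq H\cap j.\tag{4}$$

Take a $(2^\mu,\mu^+)$-model $K$ containing the function $R$, and let $j^*=\delta_K$. Suppose that an initial part $H_0\subseteq j^*$ of size at most μ has been chosen. For finite $F\subseteq H_0$, the set $R(F,j^*)$ is a subset of $K$ of size at most μ, so it belongs to $K$. Hence the function $r$ on $[H_0]^{<\omega}$ given by $r(F)=R(F,j^*)$ belongs to $K$.

The ordinal $j^*$ witnesses that some $j<\nu$ above $H_0$ satisfies $R(F,j)=r(F)$ for all finite $F\subseteq H_0$. By elementarity there is such a $j<j^*$. Take it as the next element of $H$.

*Step 2. Choice of the colour and the first coordinates.*

There are at most $\mu^+$ null sets of the form $Y(g,j^*)$ with $\operatorname{dom}g\subseteq H$. Choose $t^*<\tau$ outside all of them. Since $|H|=\mu^+$, there are $i<\mu$ and $j_0<\dots<j_{n+1}$ in $H$ with
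$$d((j_a,\tau),(j^*,t^*))=i\qquad(a\le n+1).$$

For $1\le b\le n+1$, let $g_b$ be the constant function with value $i$ on $\{j_a:a<b\}$. Then $t^*\in Y(g_b,j^*)$, so this set is not null. By (4), the set
$$Y_b=Y(g_b,j_b)=\{t<\tau:d((j_a,\tau),(j_b,t))=i\text{ for all }a<b\}$$
is not null either.

*Step 3. Choice of the second coordinates.*

Put $t_0=\tau$. We choose $t_a\in Y_a$ for $a=n,n-1,\dots,1$, in this order. Given $t_b$ for $a<b\le n$, let
$$A_a=\{t<\theta^+: t>t_b\text{ and }d((j_a,t),(j_b,t_b))=i\text{ whenever }a<b\le n\}.$$
This set belongs to $M$, because $\nu\subseteq M$ and each $t_b\in M$. It contains τ, because each $t_b\in Y_b$. So it is a neighbourhood, and we can choose $t_a\in A_a\cap Y_a$.

Finally, $Y_{n+1}$ meets the neighbourhood $\theta^+\setminus(t_1+1)$. Choose $t_{n+1}$ in the intersection. The points $q_a$ are as required. ∎

**Proof of Theorem A.** We may assume $n\ge2$. Suppose that $c:[\lambda]^2\to\mu$ has no homogeneous set of type $\kappa+n$.

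Let $\delta<\lambda$, let $B\subseteq\lambda\setminus\delta$ be a homogeneous $n$-element set of colour $i$, and let $x\in\lambda\setminus\delta$. Build an increasing sequence as follows. At each step, take the least $y<\delta$ that lies above the earlier terms and is $i$-joined to those terms and to $B\cup\{x\}$.

The construction stops after fewer than κ steps, since otherwise its first κ terms together with $B$ form a homogeneous set of type $\kappa+n$. Let $u(\delta,B,x)\in[\delta]^{<\kappa}$ be the resulting set. It is $i$-joined to $x$, and
$$\text{no }y<\delta\text{ above }u(\delta,B,x)\text{ is }i\text{-joined to }u(\delta,B,x)\cup B\cup\{x\}.\tag{5}$$
The function $u$ is definable from $c$ and $n$.

Choose $(2^{<\kappa},\kappa)$-models $N_j$ containing $c$, for $j<\nu$, such that the ordinals $\delta_j=\delta_{N_j}$ are strictly increasing. Fix $z<\lambda$ above all the $\delta_j$.

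By recursion on $t<\theta^+$, we choose points $p(j,t)<\delta_j$ for all $j<\nu$. Put
$$P_t=\{p(l,s):l<\nu,\ s<t\},$$
so that $|P_t|\le\theta<\kappa$. We require $x=p(j,t)$ to satisfy the following conditions.

- **(a)** $x\ge\delta_l$ for all $l<j$.
- **(b)** If $l<j$ and $B\subseteq P_t\cap[\delta_l,\delta_j)$ is a homogeneous $n$-element set, then $u(\delta_l,B,x)=u(\delta_l,B,z)$.
- **(c)** If $B\subseteq P_t\setminus\delta_j$ is a homogeneous $n$-element set of colour $i$, then $x$ lies above $u(\delta_j,B,z)$ and is $i$-joined to it.

These are fewer than κ conditions on $x$, and $x=z$ satisfies all of them. They can be written using only $c$ and the following parameters:

- the ordinals $\delta_l$ for $l<j$;
- the sets $B$ and the values $u(\delta_l,B,z)$ occurring in (b);
- the colours $i$ and the values $u(\delta_j,B,z)$ occurring in (c).

Each parameter belongs to $N_j$, being an element of $\delta_j$ or a subset of $\delta_j$ of size less than κ. By the closure of $N_j$, the whole list of conditions belongs to $N_j$. By elementarity, some $x\in N_j\cap\lambda=\delta_j$ satisfies them. This completes the recursion.

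By (a), $j<j'$ implies $p(j,t)<p(j',t')$ for all $t,t'$. Define $d(q,q')=c(p(q),p(q'))$ when $q,q'$ have different first coordinates, and $d(q,q')=0$ otherwise. Take $i$ and $q_a=(j_a,t_a)$ from Lemma 1, and put
$$y=p(q_0),\qquad B=\{p(q_1),\dots,p(q_n)\},\qquad x=p(q_{n+1}),\qquad\delta=\delta_{j_0}.$$
Then $B$ is $i$-homogeneous, $y<\delta$, and $y$ is $i$-joined to $B\cup\{x\}$.

Since $B\subseteq P_{t_{n+1}}\cap[\delta,\delta_{j_{n+1}})$, condition (b) for $x$ gives $u(\delta,B,x)=u(\delta,B,z)$. Since $B\subseteq P_{t_0}\setminus\delta$, condition (c) for $y$ says that $y$ lies above this set and is $i$-joined to it. This contradicts (5). ∎

## 4. All ordinals below κ⁺: proof of Theorem B

Fix α with $\kappa\le\alpha<\kappa^+$.

### A reduction

As shown in [1, §4], there is a forcing, closed under descending sequences of length less than κ, which forces the following statement.

> **(Q)** $2^{<\kappa}=\kappa$, $\lambda=\kappa^+$, and every family of $\kappa^+$ functions from κ to κ is eventually dominated by a single function.

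One collapses $2^{<\kappa}$ to κ and then iteratively adds dominating functions.

As in [1], it suffices to prove the theorem under (Q). Indeed, let $\eta<\kappa^+$ in the ground model, and suppose a condition forces that a ground model colouring has an $i$-homogeneous set of type η. Build a descending κ-sequence of conditions that decides, one at a time, all values of the increasing enumeration of this set. The decided values form an $i$-homogeneous set of type η in the ground model.

So assume (Q). Regard the pairs of colour 1 as the edges of a graph on λ, and let $F(\beta)$ be the set of vertices below β adjacent to β. Suppose, for a contradiction, that there is no independent set of type α and no clique of type $\kappa+2$.

### Systems of cliques

An *η-system* is a sequence $\langle X_\nu:\nu<\eta\rangle$ of cliques of type κ such that, whenever $\nu<\nu'$, we have $X_\nu<X_{\nu'}$ and there are no edges between $X_\nu$ and $X_{\nu'}$.

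By (ER), every unbounded subset of λ contains a 1-system. There is no α-system, since choosing one point from each clique would give an independent set of type α.

Let $\eta^*$ be least such that some unbounded set contains no $\eta^*$-system. Then $2\le\eta^*\le\alpha$. Restricting the graph to such a set and re-enumerating, we may assume:
$$\text{there is no }\eta^*\text{-system, but every unbounded set contains an }\eta\text{-system for each }\eta<\eta^*.\tag{6}$$

Fix a $(\kappa,\kappa)$-model $N$ containing the graph and α, and put $\delta=\delta_N$.

**Lemma 2.** *There are a neighbourhood $A$ and an ordinal $\eta<\eta^*$ such that every η-system that lies inside $A$ and belongs to $N$ has a member $X$ with $|X\cap F(\delta)|=\kappa$.*

**Proof.** Suppose not. We first prove the following statement.

> (∗) For every neighbourhood $A$ and every $\eta<\eta^*$, some η-system in $N$ lies inside $A$ and has no edges to δ.

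By our supposition, there is a system $\langle X_\nu:\nu<\eta\rangle\in N$ inside $A$ with $|X_\nu\cap F(\delta)|<\kappa$ for all ν. Let $T$ be the set of $\beta<\lambda$ above this system such that $|X_\nu\cap F(\beta)|<\kappa$ for all ν. Then $\delta\in T\in N$.

Fix an injection $e:\eta\to\kappa$ in $N$. For $\beta\in T$, let $h_\beta(e(\nu))$ be the least $\iota<\kappa$ such that $X_\nu\cap F(\beta)$ lies among the first ι elements of $X_\nu$. Let $h_\beta$ be zero elsewhere on κ.

By (Q) and elementarity, some $g\in N$ eventually dominates every $h_\beta$ with $\beta\in T$. The function $g'=\max(g,h_\delta)$ differs from $g$ in fewer than κ places, so $g'\in N$. Deleting the first $g'(e(\nu))$ elements from each $X_\nu$ proves (∗).

Now let $\langle\eta_\iota:\iota<\kappa\rangle$ list the ordinals below $\eta^*$, each at least twice. Recursively choose $\eta_\iota$-systems in $N$ with no edges to δ, as follows. At stage ι, the sequence of earlier systems belongs to $N$. Hence the points that lie above all these systems and have no edges to them form a neighbourhood. Apply (∗) inside it.

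The concatenation of these systems is a system of length $\Sigma=\sum_{\iota<\kappa}\eta_\iota\ge1$. By (6), $\Sigma<\eta^*$. So Σ occurs twice among the summands, giving $\Sigma\ge\Sigma+\Sigma$, a contradiction. ∎

### Constructing the independent set

Fix $A$ and η as in Lemma 2. For $L\in[\lambda]^{<\kappa}$, put
$$A_L=\{b\in A: b>L\text{ and }b\text{ is adjacent to no point of }L\}.$$

By (6) and $\kappa^{<\kappa}=\kappa$, there is an increasing continuous sequence $\langle\gamma_\nu:\nu\le\alpha\rangle$ in λ such that, for all $\nu<\alpha$ and $L\in[\gamma_\nu]^{<\kappa}$:

- if $A_L$ is bounded, then $A_L\subseteq\gamma_{\nu+1}$;
- if $A_L$ is unbounded, then $A_L\cap[\gamma_\nu,\gamma_{\nu+1})$ contains an η-system.

By elementarity, we may take this sequence in $N$.

The unbounded set $A\setminus\gamma_\alpha$ contains an η-system belonging to $N$. So Lemma 2 gives a point $y_\alpha\in A\cap F(\delta)$ with $y_\alpha\ge\gamma_\alpha$. We now choose
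$$y_\nu\in A\cap F(\delta)\cap[\gamma_\nu,\gamma_{\nu+1})\qquad(\nu<\alpha),$$
keeping the set of chosen points, including $y_\alpha$, independent. We treat the indices ν in the order given by an enumeration of α in type κ. Thus fewer than κ points have been chosen at each stage.

Suppose it is the turn of ν. Let $L$ be the set of chosen points of index below ν, and let $U$ be the set of chosen points of index above ν. Then $L\in[\gamma_\nu]^{<\kappa}$, so $L\in N$. Also $y_\alpha\in A_L\setminus\gamma_{\nu+1}$, so $A_L$ is unbounded.

Therefore $A_L\cap[\gamma_\nu,\gamma_{\nu+1})$ contains an η-system, which we may take in $N$. By Lemma 2 there is a clique of type κ
$$Z\subseteq A_L\cap F(\delta)\cap[\gamma_\nu,\gamma_{\nu+1}).$$

For each $b\in U$, we have $Z<b<\delta$, and $(Z\cap F(b))\cup\{b,\delta\}$ is a clique. As there is no clique of type $\kappa+2$, it follows that $|Z\cap F(b)|<\kappa$. Since $|U|<\kappa$ and κ is regular, we can choose
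$$y_\nu\in Z\setminus\bigcup_{b\in U}F(b).$$
This point has no edges to $L\cup U$, so the recursion continues.

At the end, $\{y_\nu:\nu<\alpha\}$ is an independent set of type α. This contradiction proves Theorem B. ∎

## 5. Proofs of Theorems C and D

We refine the ideal construction of [1, §3]. The new point is that the innermost colour of a product needs no pigeonhole argument, and that a prescribed colour can be made either innermost or absent.

Let π be $2^{<\kappa}$ or λ, and put $\Lambda=\pi^+$. Let $c$ colour $[\Lambda]^2$ with finitely many colours, one of which is called 0. Fix an infinite $\zeta<\kappa$ and a $(\pi,\kappa)$-model $N$ containing $c$. Put $\delta=\delta_N$ and
$$F_i=\{y<\delta:c(y,\delta)=i\}.$$
Also fix a family $\mathcal P\in N$ of subsets of Λ that is closed under supersets.

A *block* is a pair $(X,J)$, where $X\subseteq\Lambda$ is bounded and $J$ is a proper κ-complete ideal on $X$. A set $Y\subseteq\Lambda$ is *null* in the block if $Y\cap X\in J$, and *positive* otherwise. The block lies *inside* $A$ if $X\subseteq A$.

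Let σ range over finite sequences of distinct colours. We define *σ-products* recursively.

- A $\langle\rangle$-product is a singleton.
- A $\sigma^\frown\langle i\rangle$-product is the union of a ζ-sequence $W_0<W_1<\cdots$ of pairwise $i$-joined σ-products, called its *constituents*.

Every product has size at most $|\zeta|$. We regard each product as given with its decomposition. If σ begins with $a$, the *atoms* of a σ-product are the $\langle a\rangle$-products from which it is built. They are $a$-homogeneous sets of type ζ.

A *σ-block* is a block in which every positive set

- belongs to $\mathcal P$,
- contains a σ-product, and
- contains an $i$-homogeneous set of type κ for each $i\in\operatorname{ran}\sigma$.

Call σ *available* if there is a σ-block inside every neighbourhood. By elementarity, such blocks can then be chosen in $N$.

**Lemma 3.** *Suppose that $i\notin\operatorname{ran}\sigma$ and $\sigma^\frown\langle i\rangle$ is not available. Then there is a neighbourhood $A$ such that $F_i$ is null in every σ-block that belongs to $N$ and lies inside $A$.*

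**Proof.** Suppose not. For each neighbourhood $A$, choose a σ-block $(X_A,J_A)\in N$ inside $A$ in which $F_i$ is positive. Define an ideal $I$ on Λ by putting $Y\in I$ if there is a neighbourhood $A$ such that
$$Y\cap F_i\cap X_{A'}\in J_{A'}\quad\text{for all neighbourhoods }A'\subseteq A.$$
This ideal is proper and κ-complete. For every neighbourhood $A_0$, it contains the complement of $A_0\cap\delta$, and so it induces a block inside $A_0$. We show that this is a $\sigma^\frown\langle i\rangle$-block, which contradicts the hypothesis.

Let $Y\notin I$. For every neighbourhood $A$, the set $Y\cap F_i\cap A$ is positive in some σ-block. So $Y\in\mathcal P$, and $Y$ contains homogeneous sets of type κ in all colours of σ.

Recursively choose σ-products $W_\iota\subseteq Y\cap F_i$ for $\iota<\kappa$. At stage ι, the union of the earlier products is a subset of $F_i$ of size less than κ, so it belongs to $N$. The points above this union and $i$-joined to it therefore form a neighbourhood. Choose $W_\iota$ inside that neighbourhood.

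The first ζ of the $W_\iota$ form a $\sigma^\frown\langle i\rangle$-product. Choosing one point from each $W_\iota$ gives an $i$-homogeneous set of type κ. ∎

**Lemma 4.** *Let $\sigma=\langle a\rangle^\frown\tau$, let $W$ be a σ-product, and let $y<W$. Suppose that $c(y,w)\in\operatorname{ran}\sigma$ for all $w\in W$. Then either $y$ is $a$-joined to an atom of $W$, or, for some $i\in\operatorname{ran}\tau$, it is $i$-joined to an $i$-homogeneous subset of $W$ of type ζ.*

**Proof.** We use induction on the length of τ. If τ is empty, the first alternative holds. Otherwise let $i$ be the last term of τ. If every constituent of $W$ has a point $w$ with $c(y,w)=i$, choose one such point from each to get the second alternative. If some constituent has no such point, apply the induction hypothesis to it. ∎

**Proposition 5.** *Suppose that $\langle\rangle$ is available and that $c$ has no homogeneous set of type $\kappa+\zeta$. Then there are a set $s$ of nonzero colours, a block $(X,J)$, and a set $W>X$ with $|W|\le|\zeta|$, such that:*

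1. *every positive set belongs to $\mathcal P$ and contains an $i$-homogeneous set of type κ for each $i\in s$;*
2. *for every $y\in X$ there are $i_y\in s$ and an $i_y$-homogeneous set $H_y\subseteq W$ of type ζ that is $i_y$-joined to $y$.*

**Proof.** Start with $\langle0\rangle$ if it is available, and with $\langle\rangle$ otherwise. Extend this sequence to an available σ with no available proper extension.

If $0\in\operatorname{ran}\sigma$, then every σ-block is a $\langle0\rangle$-block, so $\langle0\rangle$ is available. Hence 0 can occur in σ only as the first term.

Apply Lemma 3 to each colour outside $\operatorname{ran}\sigma$ and intersect the resulting neighbourhoods. Inside the intersection, choose a σ-block $(X,J)\in N$. Then $X\subseteq\delta$, and $c(y,\delta)\in\operatorname{ran}\sigma$ for $J$-almost all $y\in X$. In particular σ is nonempty. Write $\sigma=\langle a\rangle^\frown\tau$ and put $s=\operatorname{ran}\tau$, so that $0\notin s$.

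The set
$$T=\{\beta<\Lambda:\beta>X\text{ and }c(y,\beta)\in\operatorname{ran}\sigma\text{ for }J\text{-almost all }y\in X\}$$
is a neighbourhood. Since σ is available, $T$ contains a σ-product $W$. By κ-completeness, almost every $y\in X$ satisfies $c(y,w)\in\operatorname{ran}\sigma$ for all $w\in W$.

For each atom of $W$, the set of $y\in X$ that are $a$-joined to it is null. Otherwise that set contains an $a$-homogeneous set of type κ, and adding the atom gives a homogeneous set of type $\kappa+\zeta$.

There are fewer than κ atoms. So Lemma 4 shows that the conclusion of item 2 holds for almost every $y\in X$. Remove the exceptional null set from $X$. ∎

**Proof of Theorem C.** Let $c:[\lambda]^2\to k+1$. Take $\pi=2^{<\kappa}$, and let $\mathcal P$ consist of all subsets of λ. Singleton blocks show that $\langle\rangle$ is available.

If there is a homogeneous set of type $\kappa+\zeta$ in any colour, we are done, since $\xi\le\zeta$. Otherwise apply Proposition 5, and let $H'_y$ consist of the first ξ elements of $H_y$.

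There are at most $k\cdot|\zeta|^{|\xi|}<\kappa$ possible pairs $(i_y,H'_y)$. So this pair has a constant value $(i,H')$ on a positive subset of $X$. That subset contains an $i$-homogeneous set of type κ. Adding $H'$ gives an $i$-homogeneous set of type $\kappa+\xi$, and $i\ne0$. ∎

**Proof of Theorem D.** We may assume that ζ is infinite. Suppose that $c:[\lambda^+]^2\to3$ has no homogeneous set of type $\kappa+\zeta$. Take $\pi=\lambda$.

For a two-element set $e$ of colours, call $Z\subseteq\lambda^+$ *$e$-rich* if $Z$ has order type λ and every subset of $Z$ of size λ contains homogeneous sets of type κ in both colours of $e$.

Every set of order type λ contains an $e$-rich set for some $e$. To see this, choose a subset $Z$ of size λ on which as few colours as possible occur. At least two colours occur, since $Z$ is not homogeneous. By minimality, each of them occurs on every subset of $Z$ of size λ. For each such colour $i$, apply (ER) to the partition into "not $i$" and "$i$". It shows that every subset of $Z$ of size λ contains an $i$-homogeneous set of type κ.

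Thus every neighbourhood contains an $e$-rich set for some $e$. There are only three choices of $e$, and neighbourhoods are closed under finite intersections. So a single $e$ works for all neighbourhoods. Rename the colours so that $e=\{1,2\}$.

Let $\mathcal P\in N$ be the family of subsets of $\lambda^+$ that contain an $e$-rich set. If $Z$ is $e$-rich, then $(Z,[Z]^{<\lambda})$ is a block whose positive sets all belong to $\mathcal P$. Hence $\langle\rangle$ is available.

Apply Proposition 5. We have $s\subseteq\{1,2\}$, and $X$ contains an $e$-rich set $Z$. The number of possible pairs $(i_y,H_y)$ is at most
$$2^{|\zeta|}\le2^{<\kappa}<\lambda.$$
So λ many $y\in Z$ have the same pair $(i,H)$. Since $i\in e$ and $Z$ is $e$-rich, these points contain an $i$-homogeneous set of type κ. Adding $H$ gives a homogeneous set of type $\kappa+\zeta$, a contradiction. ∎
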